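\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{{\bf E}\,}
\newcommand{\PP}{{\bf P}}
\newcommand{\R}{{\bf R}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\cov}{\mathop{\rm cov}\nolimits}
\newcommand{\sign}{\mathop{\rm sign}\nolimits}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The limit distributions of the $L_1$-error\\ of kernel density estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider i.i.d.\ random vectors $X,X_1,X_2,\ldots$ in $\R^d$ with distribution $\mu$ and density $f$, and the kernel estimator
\[
f_n(x)\df\frac1n\sum_{i=1}^nK_h(x-X_i),\qquad K_h(x)\df h^{-d}K(x/h).
\]
We denote by $\|\cdot\|$ the norm of $L_1(\R^d)$ and by $|x|$ the maximum norm of $x\in\R^d$. The kernel $K$ and the bandwidth $h=h_n$ always satisfy
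\begin{equation}\label{k}
\|K\|<\infty,\qquad \|K^2\|<\infty,\qquad \int K(u)\,du=1,
\end{equation}
\begin{equation}\label{h}
h\to0,\qquad nh^d\to\infty,\qquad\mbox{as }n\to\infty .
\end{equation}
Some statements also use the condition
\begin{equation}\label{fin}
\sup|K|<\infty,\qquad K(u)=0\quad\mbox{for }|u|>1/2,
\end{equation}
which, after rescaling, covers every bounded kernel with compact support. Our subject is the error of the estimator and its standardized version,
\[
J_n\df\|f_n-f\|,\qquad J_n^*\df(J_n-\E J_n)/\sqrt{\Var J_n}.
\]
For $K\ge0$, condition (\ref{h}) is necessary and sufficient for $J_n\to0$, whatever the density (Devroye \cite{d83}). Below $Z,Z_1,Z_2$ are independent standard normal variables with distribution function $\Phi$ and density $\varphi$, and
\[
\rho(u)\df\|K^2\|^{-1}\int K(z)\,K(z+u)\,dz .
\]

The problem of finding the asymptotic distribution of $J_n$ goes back to the book of Devroye and Gy\"orfi \cite{dg}. Asymptotic normality was proved under regularity conditions on $f$ by Cs\"org\H o and Horv\'ath \cite{ch} and Horv\'ath \cite{ho}. See also Beirlant and Mason \cite{bm} and, for histograms, Berlinet, Devroye and Gy\"orfi \cite{bdg}. Mason discovered that no condition on $f$ is needed if the bias is left out (see \cite{el}, Theorem 8.9, and Gin\'e, Mason and Zaitsev \cite{gmz}).

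\begin{theorem}[Mason]\label{t1}
Suppose that $d=1$, $nh^2\to\infty$ and {\rm(\ref{fin})} holds. Then, for every density $f$,
\[
\sqrt n\,\big(\|f_n-\E f_n\|-\E\|f_n-\E f_n\|\big)\to_d\sigma Z,
\]
where $\sigma^2=\frac2\pi\|K^2\|\int\big(\rho\arcsin\rho+\sqrt{1-\rho^2}-1\big)$.
\end{theorem}

Zaitsev \cite{z1,z2} obtained rates of approximation and zones of moderate deviations in this theorem. These results leave open the question of Devroye and Gy\"orfi for a general density. Since $n\Var J_n\le\|K\|^2$ for all $f$ (Devroye \cite{d91}), one might expect $J_n$ to be asymptotically normal for all $f$ too. We show that this is false for every kernel and every bandwidth sequence. We determine the limit laws that can occur, and we give a necessary and sufficient condition for asymptotic normality at the rate $\sqrt n$.

Call a distribution on $\R$ a {\it partial limit} if $(J_n-a_n)/b_n$ converges to it along a subsequence, for some $a_n\in\R$ and $b_n>0$. Let $\mathcal P(f)$ be the set of partial limits. If $J_n$ is asymptotically normal with any norming, then $\mathcal P(f)$ contains only normal and degenerate laws, by the convergence of types theorem. Put
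\[
\mathcal E\df\big\{\mathcal L(\psi(Z)):\ \psi:\R\to\R\mbox{ is convex and non-decreasing}\big\}.
\]
This class contains, for instance, the half-normal, chi-square and lognormal laws (see Lemma \ref{ehr}). A property holds for a {\it generic} density if it holds on a dense $G_\delta$ subset of the complete metric space of all densities with the $L_1$-distance. Our main result is the following.

\begin{theorem}\label{t2}
Fix a kernel and a bandwidth sequence satisfying {\rm(\ref{k})} and {\rm(\ref{h})}.

{\rm(a)} For a generic density, $\mathcal P(f)\supset\mathcal E$.

{\rm(b)} If $K\ge0$ and $nh^d/\log n$ is unbounded, then, for a generic density, $\mathcal P(f)$ contains every probability distribution on $\R$.

{\rm(c)} If {\rm(\ref{fin})} holds and $nh^d=O(\log n)$, then $\mathcal P(f)\subset\mathcal E$ for every density.

In {\rm(a)} and {\rm(b)}, each of the indicated laws with mean $0$ and variance $1$ is a subsequential limit of $J_n^*$. The subsequences can be chosen so that along them
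\begin{equation}\label{opt}
\E\big(J_n/\inf_{t>0}J_n(t)\big)\to1,
\end{equation}
where $J_n(t)$ is the error of the estimator with bandwidth $t$.
\end{theorem}

Thus, for bounded non-negative kernels with compact support, the list of limit laws is complete for every consistent bandwidth sequence. It is $\mathcal E$ if $nh^d=O(\log n)$ and consists of all distributions otherwise. A single density produces the whole list, much as Doeblin's universal laws \cite{do} produce all infinitely divisible distributions. Part (b) applies, for example, to the Gaussian kernel with $h=n^{-1/(d+4)}$. By (\ref{opt}), a poor choice of bandwidth is not the cause.

The next theorem shows that non-normal limits occur only on scales smaller than $n^{-1/2}$. Define the standardized bias
\[
\beta_n(x)\df\sqrt{nh^d}\;\frac{\E f_n(x)-f(x)}{\sqrt{\|K^2\|\,f(x)}},
\]
with $\beta_n(x)=0$ if $f(x)=0$. Let $\chi\df2\Phi-1$ and
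\begin{align*}
\Theta_n(y)&\df\int K(u)\,\chi(\beta_n(y+hu))\,du,\\
\Gamma(r;b,b')&\df\cov\big(\sign(Z_1+b),\ \sign(rZ_1+\sqrt{1-r^2}\,Z_2+b')\big),\\
v_n(t)&\df\iint K(u)K(v)\,\E\Gamma\big(t\rho(u-v);\beta_n(X+hu),\beta_n(X+hv)\big)\,du\,dv,\\
\sigma_n^2&\df\Var\Theta_n(X)+\int_0^1v_n(t)\,dt .
\end{align*}
For $\beta_n=0$ this is the variance $\sigma^2$ of Theorem \ref{t1}. We write $W_q(\xi,\xi')$ for the infimum of $(\E|\xi-\xi'|^q)^{1/q}$ over all couplings of $\xi$ and $\xi'$.

\begin{theorem}\label{t3}
Under {\rm(\ref{k})} and {\rm(\ref{h})}, for every density $f$,
\begin{equation}\label{w2}
W_2\big(\sqrt n\,(J_n-\E J_n),\ \sigma_nZ\big)\to0 .
\end{equation}
Moreover, $\sigma_n\to0$ along a subsequence if and only if, along it,
\begin{equation}\label{deg}
|\beta_n(X)|\to\infty\ \mbox{ in probability}\qquad\mbox{and}\qquad\Var\Theta_n(X)\to0 .
\end{equation}
Hence $\liminf n\Var J_n>0$ if and only if no subsequence satisfies {\rm(\ref{deg})}, and in this case $J_n^*\to_dZ$.
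\end{theorem}

Under a mild integrability condition, normality extends some way into the degenerate case (\ref{deg}).

\begin{theorem}\label{t4}
Assume {\rm(\ref{k})--(\ref{fin})}.

{\rm(a)} Let $f\in L_r(\R^d)$ for some $r>1$, and let $\liminf\PP\{|\beta_n(X)|\le M_n\}>0$ for some $M_n=o\big(\sqrt{\log(1/h)}\big)$. Then $J_n^*\to_dZ$. The condition on $\beta_n$ holds automatically if $nh^d=O(\log n)$.

{\rm(b)} If $d=1$ and $nh/\log n$ is unbounded, then $\mathcal L(|Z|)\in\mathcal P(f)$ for some continuous density $f$ vanishing off $[0,1]$.
\end{theorem}

\begin{corollary}
Assume {\rm(\ref{k})--(\ref{fin})} and $d=1$. The error $J_n$ is asymptotically normal for all bounded densities, or for all continuous densities with compact support, if and only if $nh=O(\log n)$.
\end{corollary}

\noindent{\it Example} 1. Suppose that $\int_B|\E f_n-f|=O((nh^d)^{-1/2})$ for some set $B$ with $\mu(B)>0$. Then the first relation in (\ref{deg}) fails along every subsequence, so $J_n^*\to_dZ$. For an even kernel satisfying (\ref{fin}) and $h=O(n^{-1/(d+4)})$, it is therefore enough that $f$ be of class $C^2$ on one ball of positive probability. Nothing is required of $f$ outside this ball.\medskip

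\noindent{\it Example} 2. Let $K\ge0$ be even and satisfy (\ref{fin}), and let $f\in C^2(\R^d)$. Then $J_n^*\to_dZ$ for {\it every} sequence (\ref{h}). Indeed, $\E f_n-f=h^2(Lf+o(1))$ locally uniformly, where $L=\frac12\sum_{i,j}\big(\int u_iu_jK\big)\partial_i\partial_j$. If $Lf$ had constant sign, integration against dilations of a smooth cut-off function would give $Lf=0$, which is impossible for a density. So the open sets $\{Lf>0\}$ and $\{Lf<0\}$ are non-empty, and $f$ does not vanish identically on either. The first relation in (\ref{deg}) would force $\Theta_n(X)\to1$ on one set and $\Theta_n(X)\to-1$ on the other, contradicting the second.\medskip

\noindent{\it Example} 3. A non-normal limit can occur along the whole sequence, for a polynomial density. Let $d=1$, $K={\bf 1}_{[-1/2,1/2]}$, $h=n^{-1/9}$ and $f(x)=\frac58(1-x^4)_+$. With a two-sided Brownian motion $\mathbb W$, put
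\[
\zeta(u)=\sqrt{5/8}\,\big(\mathbb W(u+\tfrac12)-\mathbb W(u-\tfrac12)\big),\qquad b(u)=\tfrac5{16}u^2+\tfrac1{128}.
\]
Then
\[
n^{5/9}(J_n-\E J_n)\to_d\xi-\E\xi,\qquad\xi=2\int_{\R}(\zeta(u)-b(u))_+\,du .
\]
The variable $\xi$ is non-negative and non-degenerate, hence not normal. For the proof, write $J_n=2\int(f_n-f)_+$. By (\ref{es2}) below, the integral over $|x|>1-h/2$ has variance $O(h^2/n)=o(h/n)$. The remaining part, multiplied by $\sqrt{n/h}=n^{5/9}$, equals $2\int(\zeta_n-b)_+$ over $|u|\le1/h-1/2$, where $\zeta_n(u)=\sqrt{nh}\,(f_n-\E f_n)(hu)$. The finite-dimensional distributions of $\zeta_n$ tend to those of $\zeta$. Also $\E\zeta_n^2(u)\le1$ and $\E(\zeta_n(u)-\zeta_n(v))^2\le2|u-v|$. So the integrals over bounded intervals converge in law, together with their means. The tails are uniformly small in mean, since $(z-b)_+\le z^2/(4b)$.\medskip

The mechanism behind Theorem \ref{t2} is as follows. Suppose that a small part of the mass of $f$ sits on spikes much thinner than $h$. The estimator spreads this mass out, so that $f_n>f$ off the spikes, and $J_n=2\int(f-f_n)_+$ is almost non-random. A further small perturbation of $f$ then decides the distribution of $J_n$. If $nh^d=O(\log n)$, the fluctuations cannot be suppressed below $n^{-1/2-o(1)}$. At that scale only convex functionals of Gaussian processes are visible. For larger bandwidths the fluctuations can be made smaller than the effect of one observation.

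We do not know whether Theorem \ref{t2}(b) holds for signed kernels, Theorem \ref{t2}(c) without (\ref{fin}), or Theorem \ref{t4}(b) for $d\ge2$.

The proofs occupy Sections 2--5. Section 2 contains a martingale bound for the distance to the normal law and a lower bound for the variance. Martingales were applied to the $L_2$-error by Hall \cite{ha}. The use of the cost of adding one point, and the linearization (\ref{lin}) in the sample size, follow ideas from geometric probability; see Penrose and Yukich \cite{py}. In Section 3 we approximate $J_n$ by a convex functional of a Gaussian vector. Section 4 constructs the perturbations. Rapidly varying densities are a familiar tool for proving slow convergence (\cite{dg}, Chapter 4); here they serve to prescribe a distribution. The theorems are proved in Section 5.

We denote by $c,C$ positive constants that do not depend on $n$ and may change from line to line, and by $\lambda$ the Lebesgue measure. The closed $r$-neighborhood of a set $B$ is written $B^r$. For a random variable, $\|\xi\|_2=(\E\xi^2)^{1/2}$.

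\section{Preliminary lemmas}

Let $Y_1,Y_2,\ldots$ be i.i.d.\ with an arbitrary distribution $\nu$ on $\R^d$. For a Borel set $B$ and $a\in L_1(\R^d)$, put
\begin{equation}\label{F}
S_k(x)\df\sum_{i\le k}K_h(x-Y_i)-a(x),\qquad F_k\df\int_B|S_k(x)|\,dx,
\end{equation}
\[
D_k(y)\df\int_B\big(|S_k(x)+K_h(x-y)|-|S_k(x)|\big)\,dx .
\]
Then $|D_k|\le\|K\|$ and $F_{k+1}-F_k=D_k(Y_{k+1})$. We shall use the Efron--Stein inequality (\cite{blm}, Theorem 3.1): if $F$ is a function of $Y_1,\ldots,Y_n$, and $F^{(i)}$ is any function of these variables not involving $Y_i$, then
\begin{equation}\label{es}
\Var F\le\sum_{i=1}^n\E(F-F^{(i)})^2 .
\end{equation}
Under (\ref{fin}) it gives
\begin{equation}\label{es2}
\Var F_n\le n\,\|K\|^2\,\nu(B^{h/2}).
\end{equation}
This remains true if the modulus in (\ref{F}) is replaced by any 1-Lipschitz function, which may depend on $x$.

\begin{lemma}\label{mart}
For $1\le k\le n$, let
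\[
\phi_k(y)\df\E(D_{n-1}(y)\mid Y_1,\ldots,Y_{k-1}),\qquad V_k\df\int\phi_k^2\,d\nu-\Big(\int\phi_k\,d\nu\Big)^2 .
\]
Then $\Var F_n=\sum_k\E V_k$ and, with an absolute constant $A$,
\[
W_2^2\big(F_n-\E F_n,\ Z\sqrt{\Var F_n}\big)\le\sum_{k=1}^n\E|V_k-\E V_k|+A\,\|K\|^2\sqrt n .
\]
\end{lemma}

\noindent{\it Proof.} By the symmetry of $F_n$, its martingale differences are $\xi_k=\phi_k(Y_k)-\int\phi_k\,d\nu$. They are bounded by $2\|K\|$ and have conditional variances $V_k$. The Skorokhod embedding (\cite{hh}, Theorem A.1) represents them as increments $\mathbb W(T_k)-\mathbb W(T_{k-1})$ of a Brownian motion between stopping times $0=T_0\le\cdots\le T_n$. Here $\E(T_k-T_{k-1})^2\le A\,\E\xi_k^4$, and the conditional mean of $T_k-T_{k-1}$ given the past is $V_k'=\E(\xi_k^2\mid\xi_1,\ldots,\xi_{k-1})$. Jensen's inequality gives $\E|V_k'-\E V_k|\le\E|V_k-\E V_k|$. The variables $T_k-T_{k-1}-V_k'$ are orthogonal. Therefore $\E|T_n-\E T_n|$ obeys the asserted bound. Finally, $\E T_n=\Var F_n$ and $\E(\mathbb W(T_n)-\mathbb W(\E T_n))^2=\E|T_n-\E T_n|$. \qed

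\begin{lemma}\label{loc}
Assume {\rm(\ref{fin})}, and let $p\df\sup_x\nu\{y:|y-x|\le2h\}\le1/4$. Put $\theta_k\df\E\int D_k\,d\nu$. Then, for $n\ge1$ and $l\ge0$,
\begin{equation}\label{rate}
W_2^2\big(F_n-\E F_n,\ Z\sqrt{\Var F_n}\big)\le C\,n\sqrt{p+1/n},
\end{equation}
\begin{equation}\label{lin}
\|F_l-F_n-\theta_n(l-n)\|_2\le C\big(|l-n|^{1/2}+|l-n|\sqrt p+(l-n)^2\sqrt{p/n}\big),
\end{equation}
where $C$ depends on $K$ only.
\end{lemma}

\noindent{\it Proof.} Let $N_j$ be binomial with parameters $j$ and $q\le1/2$. Since $\PP\{N_{j-1}=r\}/\PP\{N_j=r\}=(j-r)/(j(1-q))$, we have
\[
\sum_r|\PP\{N_{j-1}=r\}-\PP\{N_j=r\}|=\frac{\E|N_j-jq|}{j(1-q)}\le\sqrt{2q/j}.
\]
Summing over $j$, we get, for any function $u$ with $|u|\le1$,
\begin{equation}\label{bin}
|\E u(N_j)-\E u(N_k)|\le3\sqrt q\,|\sqrt j-\sqrt k|.
\end{equation}

Let $U_y=\{x:|x-y|\le h\}$. Suppose that $|\xi(y)|\le1$ and that $\xi(y)$ is a symmetric function of those of $Y_1,\ldots,Y_k$ which lie in $U_y$. We claim that
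\begin{equation}\label{cov}
\Var\int\xi\,d\nu\le Cp .
\end{equation}
The pairs $(y,z)$ with $|y-z|\le2h$ have $\nu\times\nu$-measure at most $p$. For any other pair, $U_y$ and $U_z$ are disjoint. Let $N$ and $N'$ count the points in them. Given these counts, $\xi(y)$ and $\xi(z)$ are independent, with means of the form $u(N)$ and $u'(N')$. Given $N$, the count $N'$ is binomial with parameters $M=k-N$ and $q\le2p$. By (\ref{bin}),
\[
\Var\E(u'(N')\mid N)\le Cp\Var\sqrt M\le Cp\,\frac{\Var M}{\E M}=Cp\,\nu(U_y)\le Cp^2 .
\]
Thus $|\cov(\xi(y),\xi(z))|\le Cp$, and (\ref{cov}) follows.

Up to constant factors, (\ref{cov}) applies to $\phi_k$, $\phi_k^2$ and $D_k$. Hence $\Var V_k\le Cp$, and Lemma \ref{mart} gives (\ref{rate}). Next,
\[
F_{j+1}-F_j-\theta_n=\Big(D_j(Y_{j+1})-\int D_j\,d\nu\Big)+\Big(\int D_j\,d\nu-\theta_j\Big)+(\theta_j-\theta_n).
\]
The first terms are bounded martingale differences. The second have norm at most $C\sqrt p$. The conditional mean of $D_j(y)$, given the number of points in $U_y$, is a function of that number which does not depend on $j$. So (\ref{bin}) gives $|\theta_j-\theta_n|\le C|j-n|\sqrt{p/n}$. Summation over $j$ between $n$ and $l$ yields (\ref{lin}). \qed\medskip

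We return to the sample $X_1,\ldots,X_n$ and write $F(B)\df n\int_B|f_n-f|$. Since $\|\E f_n-f\|\to0$, there are numbers $M_n'$ such that
\begin{equation}\label{Mn}
1\le M_n'=o\big(\sqrt{nh^d}\big),\qquad\PP\{|\beta_n(X)|\le M_n'\}\to1 .
\end{equation}

\begin{lemma}\label{low}
Assume {\rm(\ref{fin})}. Let $M_n\ge1$, and let $E_n$ be Borel sets such that $|\beta_n|\le M_n$ on $E_n$ and $\liminf\mu(E_n)>0$. Let $B_n\supset E_n^{4h}$, and let $\mathcal G_n$ be generated by the observations lying outside $B_n$. Then, for large $n$,
\[
\E\Var(F(B_n)\mid\mathcal G_n)\ge n\exp\{-CM_n^2\}.
\]
\end{lemma}

\noindent{\it Proof.} Put $m=nh^d$ and $M=M_n$. By (\ref{Mn}), we may assume that $M=o(\sqrt m)$. Divide $\R^d$ into a grid of cubes $I$ of side $h$. Let $I'=I^{h/2}$, let $I''$ be the shift of $I'$ by $2h$ along the first axis, and let $Q=I'\cup I''$.

If $I$ is the cube containing $x$, then the three quantities $\mu(I')/(2h)^d$, $\mu(I'')/(2h)^d$ and $\E f_n(x)$ tend to $f(x)$ for almost all $x$, by the Lebesgue differentiation theorem. After shrinking $E_n$, we may therefore assume that they lie in $[f(x)/2,2f(x)]$ for $x\in E_n$. We may also assume that $c\le f\le C$ and $|x|\le C$ on $E_n$, and that $\lambda(E_n)\ge c$. Then at least $ch^{-d}$ cubes satisfy $\lambda(I\cap E_n)\ge ch^d$. Select at least $ch^{-d}$ of them, with a smaller $c$, so that the sets $Q^{h/2}$ are disjoint. These sets lie in $B_n$.

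Let $\mathcal G\supset\mathcal G_n$ record which observations fall into each selected $Q$, and the positions of all the other observations. Given $\mathcal G$, the variables $F(Q^{h/2})$ are independent and the rest of $F(B_n)$ is constant. Fix a selected $Q$, and let $N$ be the number of observations in it. The event $|N-n\mu(Q)|\le2\sqrt{n\mu(Q)}$ has probability at least $3/4$, and $cm\le N\le Cm$ on it. It suffices to show that on this event
\begin{equation}\label{one}
\Var(F(Q^{h/2})\mid\mathcal G)\ge c\,m\exp\{-CM^2\}.
\end{equation}

Given $\mathcal G$, the number $L$ of observations in $I'$ is binomial with parameters $N$ and $q=\mu(I')/\mu(Q)\in[1/5,4/5]$. By Stirling's formula,
\begin{equation}\label{st}
\PP\{L=l\mid\mathcal G\}\ge cN^{-1/2}\exp\{-C(l-Nq)^2/N\},\qquad0\le l\le N .
\end{equation}
Put
\[
u(l)=\E(F(Q^{h/2})\mid\mathcal G,L=l),\qquad e(x,l)=n\,\E(f_n(x)-f(x)\mid\mathcal G,L=l).
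\]
Under this conditioning, $nf_n(x)$ has standard deviation at most $Ch^{-d}\sqrt N$. Therefore
\begin{equation}\label{app}
\Big|u(l)-\int_{Q^{h/2}}|e(x,l)|\,dx\Big|\le C\sqrt m .
\end{equation}
For every $x$, the function $e(x,\cdot)$ is affine, so its modulus is convex. For $x\in I\cap E_n$,
\[
e(x,l)=\frac{\E f_n(x)}{\mu(I')}\,(l-l_x),\qquad l_x=n\mu(I')\frac{f(x)}{\E f_n(x)} .
\]
The slope is at least $ch^{-d}$, and $|l_x-n\mu(I')|\le CM\sqrt m$ because $|\beta_n(x)|\le M$.

Let $\Delta=\lceil C_1M\sqrt m\rceil$ with a large constant $C_1$, and let $l$ be an integer with $|l-n\mu(I')|\le\sqrt m$. Then $|l-l_x|\le\Delta/2$ for $x\in I\cap E_n$. Also $l\pm\Delta\in[0,N]$, since $\Delta=o(m)$. The second difference of $|e(x,\cdot)|$ at $l$ with step $\Delta$ is at least $ch^{-d}\Delta$ on $I\cap E_n$ and is non-negative elsewhere. By (\ref{app}), for $C_1$ large enough,
\[
u(l+\Delta)-2u(l)+u(l-\Delta)\ge c\Delta-C\sqrt m\ge4\sqrt m .
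\]
So at one of the points $l-\Delta,l,l+\Delta$ the function $u$ differs from $\E(u(L)\mid\mathcal G)$ by at least $\sqrt m$. By (\ref{st}), each of these points has probability at least $cm^{-1/2}e^{-CM^2}$. There are at least $\sqrt m$ admissible values of $l$, and their triples are disjoint. Hence $\Var(u(L)\mid\mathcal G)\ge cme^{-CM^2}$, which implies (\ref{one}). \qed\medskip

The last lemma of this section is a known consequence of Ehrhard's inequality; cf.\ Valettas \cite{v}, Lemma 2.2.

\begin{lemma}\label{ehr}
The class $\mathcal E$ is closed under increasing affine maps and under weak convergence. It contains $\mathcal L(\Psi(G))$ whenever $G$ is a Gaussian vector in a separable Hilbert space and $\Psi$ is continuous and convex.
\end{lemma}

\noindent{\it Proof.} A law with distribution function $H$ belongs to $\mathcal E$ if and only if $H^{-1}\circ\Phi$ is convex. Under weak convergence these monotone functions converge at the continuity points of the limit. This proves the first assertion. Ehrhard's inequality \cite{e} states that $\Phi^{-1}(\gamma(\cdot))$ is concave under Minkowski convex combinations of non-empty convex sets, where $\gamma$ is the standard Gaussian measure on $\R^k$. Apply it to the sets $\{\Psi\le t\}$. It shows that $\Phi^{-1}\circ H$ is concave, so $H^{-1}\circ\Phi$ is convex. The infinite-dimensional case follows by taking finite-dimensional projections. \qed

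\section{Reduction to a convex functional of a Gaussian vector}

\begin{lemma}\label{red}
Assume {\rm(\ref{fin})} and $nh^d=O(\log n)$. For every density $f$ there are numbers $s_n\ge n^{-o(1)}$, Gaussian vectors $G_n$ in separable Hilbert spaces, independent of $Z$, and continuous convex functionals $\Psi_n$ such that
\[
W_1\big(\sqrt n\,J_n,\ s_nZ+\Psi_n(G_n)\big)\le Cn^{-c}.
\]
\end{lemma}

\noindent{\it Proof.} We first separate the region where $\mu$ is concentrated. Let $\tau=n^{-1/(6d+16)}$, and let $T$ be the union of the grid cubes of side $h$ whose probability exceeds $\tau$. There are at most $1/\tau$ such cubes, and $T$ may be empty. The shells $T^{r+3h}\setminus T^r$, where $r=3jh$ and $j=0,1,\ldots,[1/\tau]$, are disjoint. Fix one with probability at most $\tau$, and put
\[
B_1=T^{r+h},\quad H=T^{r+3h/2},\quad B_2=\R^d\setminus T^{r+2h},\quad B_0=T^{r+2h}\setminus B_1 .
\]
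Then $nJ_n=F(B_0)+F(B_1)+F(B_2)$. The term $F(B_1)$ depends only on the observations in $H$, and $F(B_2)$ only on those outside $H$. By (\ref{es2}),
\begin{equation}\label{B0}
\Var F(B_0)\le Cn\tau .
\end{equation}
Furthermore,
\begin{equation}\label{vol}
\lambda(T^{r+7h})\le C\tau^{-d-1}h^d\to0,\qquad\mbox{so that}\quad\mu(T^{r+7h})\to0 .
\end{equation}

Consider $F(B_2)$. Let $N$ be the number of observations in $H$. We may represent the other observations as $Y_1,\ldots,Y_{n-N}$, where $Y_1,Y_2,\ldots$ are i.i.d.\ with distribution $\nu=\mu(\,\cdot\mid\R^d\setminus H)$ and are independent of the observations in $H$. In the notation (\ref{F}), with $B=B_2$ and $a=nf$, we have $F(B_2)=F_{n-N}$. The parameter $p$ of Lemma \ref{loc} is at most $C\tau$. Let $k=[n-\E N]$, so that $k\sim n$ and $\E(n-N-k)^4\le Cn^2$. Applying (\ref{lin}) conditionally on $N$, we obtain
\begin{equation}\label{B2}
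F(B_2)=F_k+\theta_k(n-N-k)+R_n,\qquad\|R_n\|_2\le C\sqrt{n\tau}.
\end{equation}
Put $s_n^2=n^{-1}\Var F_k$. By (\ref{rate}),
\begin{equation}\label{light}
W_1\big(n^{-1/2}(F_k-\E F_k),\ s_nZ\big)\le C\tau^{1/4}.
\end{equation}
By (\ref{Mn}) and (\ref{vol}), Lemma \ref{low} applies to $B_2$ with $E_n=\{|\beta_n|\le M_n'\}\setminus T^{r+7h}$, and $M_n'^{\,2}=o(\log n)$. The count $N$ is determined by the observations outside $B_2$. Hence
\[
n^{1-o(1)}\le\E\Var(F(B_2)\mid N)\le2ns_n^2+Cn\tau,
\]
and $s_n\ge n^{-o(1)}$.

Now consider $F(B_1)$. Let $U=h^{-1}B_1$ and $V=1+\lambda(U)\le C\tau^{-d-1}$. In the Hilbert space $L_2(U)\oplus\R$ define
\[
\xi_i=\big(K(\,\cdot-X_i/h),\ {\bf 1}_H(X_i)\big),\qquad\zeta=n^{-1/2}\sum_{i=1}^n(\xi_i-\E\xi_i).
\]
With $b(u)=\sqrt n\,h^d(\E f_n-f)(hu)$, a change of variables gives
\[
\frac{F(B_1)-\theta_k(N-\E N)}{\sqrt n}=\Psi(\zeta),\qquad\Psi(w,w_0)\df\int_U|w+b|-\theta_kw_0 .
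\]
The functional $\Psi$ is continuous and convex. Let $G$ be a centered Gaussian vector with the covariance of $\xi_1$. We show by Lindeberg's method that
\begin{equation}\label{heavy}
W_1(\Psi(\zeta),\Psi(G))\le C\tau .
\end{equation}
Let $\eta=\tau/V$, and define $\widetilde\Psi$ by replacing $|t|$ in $\Psi$ by $\sqrt{t^2+\eta^2}$. Then $|\widetilde\Psi-\Psi|\le\tau$. Every 1-Lipschitz function on $\R$ is within $C\tau$ of a function $\phi$ whose first three derivatives are bounded by $C\tau^{-2}$. For a direction $(e,e_0)$, put $m_j=\int_U|e|^j+|e_0|^j$. The $j$-th derivative of $\widetilde\Psi$ in this direction is bounded by $C\eta^{1-j}m_j$, for $j=1,2,3$. By H\"older's inequality, $m_1^3\le V^2m_3$ and $m_1m_2\le Vm_3$. So the third derivative of $\phi\circ\widetilde\Psi$ is bounded by $C\tau^{-2}\eta^{-2}m_3$. Since $K$ is bounded, $\E m_3\le CV$ both for $\xi_1-\E\xi_1$ and for $G$. Replace the vectors $\xi_i-\E\xi_i$ one at a time by independent copies of $G$. The expectations of the Taylor terms of orders one and two agree, so
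\[
|\E\phi(\widetilde\Psi(\zeta))-\E\phi(\widetilde\Psi(G))|\le Cn^{-1/2}\tau^{-4}V^3\le Cn^{-1/2}\tau^{-3d-7}=C\tau .
\]
The Kantorovich--Rubinstein duality now gives (\ref{heavy}).

By (\ref{B0}) and (\ref{B2}), $\sqrt n\,J_n$ is the sum of $n^{-1/2}(F_k-\E F_k)$, $\Psi(\zeta)$, a constant, and a remainder of norm at most $C\sqrt\tau$. The first two terms are independent. The lemma follows from (\ref{light}) and (\ref{heavy}), after absorbing the constant into $\Psi$. \qed

\section{Densities with a prescribed distribution of the error}

Consider pairs $(\nu,a)$, where $\nu$ is a probability measure on $\R^d$ and $a\ge0$ is a function with $a\,dx\le\nu$ and $\|a\|>1/2$. Let $Y_1,\ldots,Y_n$ be a sample from $\nu$, and put
\[
\hat f(x)\df\frac1n\sum_{i=1}^nK_h(x-Y_i),\qquad R\df\int(a-\hat f)_+ .
\]
Define also
\[
\iota_n(f)\df\inf\Big\{\Big\|\frac1n\sum_{i=1}^nK_t(\,\cdot-x_i)-f\Big\|:\ t>0,\ x_1,\ldots,x_n\in\R^d\Big\}.
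\]
This is a 1-Lipschitz function of $f$, and $\iota_n(f)\le\inf_tJ_n(t)$. The next lemma places the part of $\nu$ that exceeds $a$ on thin spikes.

\begin{lemma}\label{spike}
Fix $n$ and a pair $(\nu,a)$. There are densities $f^{(k)}\ge a$ whose errors $J_n^{(k)}$ satisfy, as $k\to\infty$,
\[
W_2\big(J_n^{(k)},\ 2(1-\|a\|)+2R\big)\to0,\qquad\liminf\iota_n(f^{(k)})\ge2(1-\|a\|).
\]
\end{lemma}

\noindent{\it Proof.} Approximate $\nu-a\,dx$ by measures with finite support, and spread each atom over a very small cube. This gives functions $r_k\ge0$ such that $\|r_k\|=1-\|a\|$, the measures $r_k\,dx$ tend weakly to $\nu-a\,dx$, and the sets $H_k=\{r_k>0\}$ satisfy $\lambda(H_k)\to0$. Put $f^{(k)}=a+r_k$.

Samples from $f^{(k)}$ can be constructed so as to converge almost surely to $Y_1,\ldots,Y_n$. Translation is continuous in $L_1$, so the estimators converge to $\hat f$ in $L_1$. Since $\int\hat f=1$,
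\[
J_n^{(k)}=2\int(a+r_k-\hat f)_++o(1).
\]
The integral differs from $\|r_k\|+R$ by at most $\int_{H_k}|a-\hat f|\to0$. All the errors are bounded by $1+\|K\|$, and the first assertion follows.

Now let $e=n^{-1}\sum_iK_t(\,\cdot-x_i)$. If $t<t_0$, let $U$ be the $\sqrt{t_0}$-neighborhood of $\{x_1,\ldots,x_n\}$. Then
\[
\int(f^{(k)}-e)_+\ge\|a\|-\int_Ua-\int_{|u|>1/\sqrt{t_0}}|K|>\frac12>1-\|a\|
\]
for a sufficiently small $t_0$, uniformly in the $x_i$ and in $k$. If $t\ge t_0$, then
\[
\int(f^{(k)}-e)_+\ge\|r_k\|-\int_{H_k}|e|\ge1-\|a\|-\big(\lambda(H_k)\,\|K^2\|\,t_0^{-d}\big)^{1/2}.
\]
These bounds prove the second assertion. \qed\medskip

For the rest of this section fix a continuous density $g$ with compact support, and numbers $0<\eps<1/4$ and $\eta>0$. Let $Q$ be a cube whose interior contains the origin and the support of $g$. We call a random variable $\xi$ {\it attainable at} $n$ if there is a pair $(\nu,a)$ such that
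\begin{equation}\label{att}
a\ge(1-2\eps)g,\qquad\|a\|\le1-\eps,\qquad\E R\le\eta,\qquad W_2(\alpha+bR,\xi)\le\eta
\end{equation}
for some $\alpha\in\R$ and $b>0$.

\begin{lemma}\label{gauss}
Let $\xi=\sum_{j=1}^mw_j(c_j-Z)_+$, where $c_j\in\R$, $w_j>0$ and $\sum w_j=1$. Then $\xi$ is attainable at all large $n$.
\end{lemma}

\noindent{\it Proof.} We need a bounded, continuous, positive density $\gamma$ with $K*\gamma\ge\gamma/2$. Choose $L$ so that $K_1(u)=|K(u)|\,{\bf 1}\{|u|>L\}$ has norm at most $1/8$. Let $e_\delta(x)=\exp\{-\delta\sum_i|x_i|\}$, and let $\gamma$ be the density proportional to $\sum_{j\ge0}e_\delta*(4K_1)^{*j}$. Then $K_1*\gamma\le\gamma/4$ and $|\gamma(x-u)/\gamma(x)-1|\le e^{d\delta|u|}-1$. For small $\delta$, therefore,
\[
K*\gamma\ge\big(7/8-\|K\|(e^{d\delta L}-1)-1/4\big)\gamma\ge\gamma/2 .
\]
The Fourier transform of $\gamma$ has no zeros, and that of $K$ is not identically $1$. So the continuous densities $K*\gamma$ and $\gamma$ differ, and $K*\gamma(x_0)<\gamma(x_0)$ at some point $x_0$. Let $B$ be a closed cube centered at $x_0$ on which $K*\gamma<\gamma$. Split it into sets $B_j$ with $\lambda(B_j)=w_j\lambda(B)$.

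Let $\nu$ have density $(1-\eps)g(x)+\eps h^{-d}\gamma(x/h)$. The density of $Y_1/h$ tends uniformly to $\eps\gamma$. Hence
\begin{equation}\label{mean}
h^d\,\E\hat f(hu)\to\eps\,K*\gamma(u)\qquad\mbox{uniformly in }u .
\end{equation}
The process $\zeta(u)=\sqrt n\,h^d(\hat f-\E\hat f)(hu)$ satisfies
\begin{equation}\label{zeta}
\E\zeta^2(u)\le C,\qquad\E(\zeta(u)-\zeta(x_0))^2\le C\,\big\|(K(\,\cdot+u-x_0)-K)^2\big\| .
\end{equation}
By Lindeberg's theorem, $W_2(\zeta(x_0),sZ)\to0$, where
\[
s^2=\eps\,K^2*\gamma(x_0)-\eps^2(K*\gamma(x_0))^2>0 .
\]
Define
\[
a=\E\hat f+c_jsh^{-d}n^{-1/2}\ \mbox{ on }hB_j,\qquad a=(1-2\eps)g\ \mbox{ off }hB .
\]
By (\ref{mean}), for large $n$ we have $(1-2\eps)g\le a\le\eps h^{-d}\gamma(\cdot/h)$ on $hB$. So $a\,dx\le\nu$, and the first two conditions in (\ref{att}) hold.

Write $R=R_0+R_1$, where $R_0$ is the integral over $hB$. Then
\[
\sqrt n\,R_0=\sum_j\int_{B_j}(c_js-\zeta(u))_+\,du .
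\]
By (\ref{zeta}), $\E R_0\to0$. By the continuity of translation in $L_2$, we can fix $B$ so small that $W_2\big(\sqrt n\,R_0/(s\lambda(B)),\xi\big)\le\eta/2$ for large $n$. It remains to prove that $\E R_1\to0$ and $n\Var R_1\to0$.

Since $K*\gamma>0$, we have
\begin{equation}\label{bulk}
\E\hat f\ge(1-\eps)K_h*g,\qquad\mbox{while}\qquad\int\Var\hat f(x)\,dx\le\frac{\|K^2\|}{nh^d}\to0 .
\end{equation}
Consequently,
\[
\E R_1\le\|K_h*g-g\|+\Big(\frac{\lambda(Q)\|K^2\|}{nh^d}\Big)^{1/2}+2\int_{\R^d\setminus Q}|K_h|*\nu\to0 .
\]
Let $\tilde f$ be $\hat f$ with its first summand removed. The removal changes the integrand of $nR_1$ at $x$ by at most $|K_h(x-Y_1)|$. At $x=Y_1+hu$ it changes nothing unless
\begin{equation}\label{ev}
\tilde f(Y_1+hu)<(1-2\eps)g(Y_1+hu)+|K(u)|/(nh^d).
\end{equation}
Let $\pi_n(u)$ be the probability of (\ref{ev}). By (\ref{es}), $n\Var R_1\le\|K\|\int|K|\,\pi_n$. It suffices to show that $\pi_n(u)\to0$ for each $u$.

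Note that $Y_1$ is independent of $\tilde f$. Suppose that $Y_1$ comes from the bounded component $g$ of $\nu$. By (\ref{bulk}), the left side of (\ref{ev}) is at least $(1-\eps)g(Y_1)+o_P(1)$. The right side is $(1-2\eps)g(Y_1)+o(1)$, and $g(Y_1)>0$ almost surely. Suppose instead that $Y_1=hY'$, where $Y'$ has density $\gamma$, and multiply (\ref{ev}) by $h^d$. By (\ref{mean}) and (\ref{zeta}), the left side tends in probability to $\eps K*\gamma(Y'+u)>0$, while the right side tends to zero. In both cases the probability of (\ref{ev}) tends to zero. \qed\medskip

To go beyond $\mathcal E$ we make the error respond to single observations. We need sites $y_i$ and sets $B_j$ such that an observation at $y_i$ is felt on $B_j$ only when $i\le j$.

\begin{lemma}\label{tri}
Let $K\ge0$, $m\ge1$ and $\delta>0$. There are points $y_1,\ldots,y_m$, numbers $c_1,\ldots,c_m>0$ and bounded sets $B_1,\ldots,B_m$ of positive measure such that, for $x\in B_j$,
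\[
K(x-y_i)\ge c_j\quad\mbox{if }i\le j,\qquad K(x-y_i)\le\delta c_j\quad\mbox{if }i>j .
\]
\end{lemma}

\noindent{\it Proof.} Suppose first that $H=\{K>0\}$ is bounded up to a null set. Let $b$ be the essential supremum of the first coordinate $x_1$ on $H$, and let $e_1$ be the first unit vector. Put $t_{m+1}=1$ and choose $t_m>\cdots>t_1>0$ in turn. Given $t_{j+1}$, the set $H_j=H\cap\{x_1>b-t_{j+1}\}$ has positive measure. By the continuity of translation, we can take $t_j<t_{j+1}$ so small that
\[
\lambda\{x\in H_j:x+te_1\notin H\}<\lambda(H_j)/m\qquad\mbox{for }0<t\le t_j .
\]
Let $y_i=-t_ie_1$. Then $\min_{i\le j}K(x-y_i)>0$ on a subset of $H_j$ of positive measure, and $K(x-y_i)=0$ almost everywhere on $H_j$ for $i>j$. This gives $B_j$ and $c_j$.

Otherwise we use induction on $m$, the case $m=1$ being clear. Suppose that the objects with indices up to $m$ are constructed. The integrals $\int_{B_j}K(x-y)\,dx$ tend to zero as $|y|\to\infty$. By Fubini's theorem, $\int_{B_m}K(x-y)\,dx$ is positive for some arbitrarily large $|y|$. Choose $y_{m+1}$ among such points so that $\int_{B_j}K(x-y_{m+1})\,dx<\delta c_j\lambda(B_j)$ for all $j\le m$. For a small $c_{m+1}\le c_m$, the set $B_{m+1}=\{x\in B_m:K(x-y_{m+1})\ge c_{m+1}\}$ has positive measure. Finally, replace each $B_j$, $j\le m$, by its part where $K(x-y_{m+1})\le\delta c_j$. This part has positive measure. \qed

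\begin{lemma}\label{pois}
Let $K\ge0$, and let $nh^d/\log n\to\infty$ along a subsequence. Then every non-degenerate random variable $\xi$ with finitely many values is attainable at all large $n$ of this subsequence.
\end{lemma}

\noindent{\it Proof.} Let $z_0<\cdots<z_m$ be the values of $\xi$, and let $\Delta=z_m-z_0$. Define $\kappa_i>0$ by $\exp\{-\kappa_1-\cdots-\kappa_j\}=\PP\{\xi\ge z_j\}$, $j=1,\ldots,m$. If $N_1,\ldots,N_m$ are independent Poisson variables with means $\kappa_i$, then
\begin{equation}\label{rep}
z_0+\sum_{j=1}^m(z_j-z_{j-1})\,{\bf 1}\{N_1=\cdots=N_j=0\}
\end{equation}
has the distribution of $\xi$.

Take $y_i,c_j,B_j$ from Lemma \ref{tri}. For any sufficiently small $\omega>0$, we can shrink the sets $B_j$ so that they are disjoint and $c_j\lambda(B_j)=\omega(z_j-z_{j-1})$. For a point $x_*=x_*(n)$ far from $Q$, put
\[
a_*=\frac1{nh^d}\sum_{j=1}^mc_j{\bf 1}_{x_*+hB_j},\qquad a=(1-2\eps)g+a_* .
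\]
Then $\|a_*\|=\omega\Delta/n$. Let $\nu$ consist of $a\,dx$, atoms of mass $\kappa_i/n$ at the points $x_*+hy_i$, and the remaining mass $2\eps-O(1/n)$ spread uniformly over $Q$. The first two conditions in (\ref{att}) hold for large $n$. Since $\hat f\ge0$, we have $R=R_0+R_1$, where $R_0$ and $R_1$ are the integrals over $\{a_*>0\}$ and $\{g>0\}$.

If $g(x)>0$ and $n$ is large, the non-negative variables $K_h(x-Y_i){\bf 1}_Q(Y_i)$ have mean at least $(1-2\eps)g(x)+c$ and second moment at most $Ch^{-d}$, uniformly in $x$. The exponential Chebyshev inequality, with $e^{-t}\le1-t+t^2/2$ for $t\ge0$, gives $\PP\{\hat f(x)<(1-2\eps)g(x)\}\le\exp\{-cnh^d\}$. Therefore, along the subsequence,
\begin{equation}\label{R1}
\|nR_1\|_2\le n\exp\{-cnh^d\}\to0 .
\end{equation}

Now let $N_i$ be the number of observations at $x_*+hy_i$. These counts tend jointly in law to the Poisson variables above. Put
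\[
T=\sum_{j=1}^m\int_{B_j}\Big(c_j-\sum_{i=1}^mN_iK(u-y_i)\Big)_+du .
\]
Then $0\le nR_0\le T\le\omega\Delta$, and in particular $\E R\to0$. The probability that some observation comes from the component $a_*$ is at most $\omega\Delta$. Off this event, the difference $T-nR_0$ is due to the observations in $Q$. Since $K$ is integrable, it is at most $1/n$ if $x_*$ is far enough away. Thus
\begin{equation}\label{R0}
\|T-nR_0\|_2\le(\omega\Delta)^{3/2}+1/n .
\end{equation}
By Lemma \ref{tri}, the $j$-th integral in $T$ vanishes if one of $N_1,\ldots,N_j$ is positive. Otherwise it lies between $c_j\lambda(B_j)(1-\delta\sum_iN_i)$ and $c_j\lambda(B_j)$. So $z_0+T/\omega$ differs from the expression (\ref{rep}) by at most $\delta\Delta\sum_iN_i$. Together with (\ref{R1}) and (\ref{R0}), this gives
\[
\limsup W_2(z_0+nR/\omega,\ \xi)\le C(\delta+\sqrt\omega)
\]
along the subsequence, where $C$ depends on $\xi$ only. It remains to choose $\delta$, and then $\omega$, small enough. \qed

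\section{Proof of Theorems \ref{t2}, \ref{t3} and \ref{t4}}

\noindent{\it Proof of Theorem} \ref{t2}. Let $\mathcal F=\mathcal E$ in case (a), and let $\mathcal F$ be the class of all distributions in case (b). Let $\mathcal F_2$ consist of the members of $\mathcal F$ with finite variance. The increasing affine images of the variables in Lemma \ref{gauss}, respectively Lemma \ref{pois}, are $W_2$-dense in $\mathcal F_2$ and weakly dense in $\mathcal F$. In case (b) this is clear. In case (a), let $\ell_1,\ell_2,\ldots$ be supporting lines of $\psi$ at a dense sequence of points. The functions $\max\{\psi(-k),\ell_1,\ldots,\ell_k\}$ have the form $\mbox{const}+\sum_jw_j(z+c_j)_+$ with $w_j>0$. They tend to $\psi$ pointwise and lie between $\ell_1$ and $\max\{\psi,\psi(0)\}$. It remains to replace $Z$ by $-Z$.

For $\mathcal L(\xi)\in\mathcal F_2$ and $j\ge1$, let $\mathcal O(\xi,j)$ be the set of densities $f$ such that
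\begin{equation}\label{open}
W_2(\alpha+bJ_n,\xi)<1/j\qquad\mbox{and}\qquad\E J_n<(1+1/j)\,\iota_n(f)
\end{equation}
for some $n\ge j$, $\alpha\in\R$ and $b>0$. Samples from $f$ and $f'$ can be made equal with probability at least $1-n\|f-f'\|$, and $J_n\le1+\|K\|$. So, for fixed $n$, the law of $J_n$ is $W_2$-continuous in $f$, and $\mathcal O(\xi,j)$ is open.

To see that it is dense, take $g$ and $\eps$ as in Section 4, and let $\eta=\eps/(2j)$. By Lemma \ref{gauss} or Lemma \ref{pois} and the approximation above, (\ref{att}) holds at some $n\ge j$. The densities $f^{(k)}$ of Lemma \ref{spike} then satisfy (\ref{open}) for large $k$, because $\E R\le(1-\|a\|)/(2j)$. Since $f^{(k)}\ge(1-2\eps)g$, we have $\|f^{(k)}-g\|\le4\eps$. Such functions $g$ are dense and $\eps$ is arbitrary, so $\mathcal O(\xi,j)$ is dense.

Intersect the sets $\mathcal O(\xi,j)$ over all $j$ and over a countable $W_2$-dense subset of $\mathcal F_2$. By Baire's theorem we get a dense $G_\delta$ set. For $f$ in this set, every law in $\mathcal F_2$ is a $W_2$-limit of variables $\alpha_n+b_nJ_n$ along a subsequence on which $\E J_n/\iota_n(f)\to1$. Likewise, every law in $\mathcal F$ is a weak limit of such variables. Relation (\ref{opt}) follows from $\iota_n(f)\le\inf_tJ_n(t)\le J_n$. Convergence in $W_2$ implies convergence of means and variances, which gives the assertion about $J_n^*$. This proves (a) and (b).

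For (c), let $\xi_n=s_nZ+\Psi_n(G_n)$ be as in Lemma \ref{red}, and let $\delta_n=Cn^{-c}$ be the bound obtained there. Then $\delta_n=o(s_n)$, and $\mathcal L(\xi_n)\in\mathcal E$ by Lemma \ref{ehr}. Suppose that $(\sqrt n\,J_n-a_n)/b_n$ converges in law along a subsequence. By tightness, there is an $L$ such that $\PP\{|\sqrt n\,J_n-a_n|\le Lb_n\}\ge1/2$ along it. The density of $\xi_n$ is at most $1/(2s_n)$. Markov's inequality therefore gives
\[
1/4\le\PP\{|\xi_n-a_n|\le Lb_n+4\delta_n\}\le(Lb_n+4\delta_n)/s_n .
\]
Hence $b_n\ge cs_n$ and $\delta_n=o(b_n)$. So $(\xi_n-a_n)/b_n$ has the same limit, and this limit belongs to $\mathcal E$ by Lemma \ref{ehr}. \qed\medskip

\noindent{\it Proof of Theorem} \ref{t3}. Apply Lemma \ref{mart} with $Y_i=X_i$, $B=\R^d$ and $a=nf$, so that $F_n=nJ_n$. The quantities $V_k$ and $v_n(t)$ are uniformly bounded. By dominated convergence, (\ref{w2}) will follow if, for each $t\in(0,1)$ and $k=\lceil nt\rceil$,
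\begin{equation}\label{goal}
\E|V_k-\Var\Theta_n(X)-v_n(t)|\to0 .
\end{equation}
It is enough to prove this along a further subsequence of any given subsequence.

For fixed $u$ and $v$, the following relations hold in $L_1(dy)$:
\[
f(y+hu)\to f(y),\qquad\E f_n(y+hu)\to f(y),
\]
\begin{align*}
h^d\,\E K_h(y+hu-X)K_h(y+hv-X)&=\int K(u+z)K(v+z)f(y-hz)\,dz\\
&\to\|K^2\|\,\rho(u-v)f(y),
\end{align*}
\[
\int K^2(u+z)\,{\bf 1}\{K^4(u+z)>nh^d\}\,f(y-hz)\,dz\to0 .
\]
In addition, $h^d\,\E|K_h(y+hu-X)K_h(y'+hv-X)|$ has integral $h^d\|K\|^2\to0$ in $(y,y')$. All the norms are bounded uniformly in $u$ and $v$. Passing to a subsequence, we may assume that all these relations hold almost everywhere, jointly in all the variables.

For $f(x)>0$, put
\[
\zeta_n(x)=\Big(\frac{h^d}{n\|K^2\|f(x)}\Big)^{1/2}\sum_{i<k}\big(K_h(x-X_i)-\E f_n(x)\big),
\]
and define $\zeta_n'(x)$ in the same way, summing over $k\le i<n$. Set both equal to zero if $f(x)=0$. The relations above verify the conditions of Lindeberg's theorem for almost all $y,u,v,y',u',v'$ with $f(y)f(y')>0$. It follows that $\zeta_n'(y+hu)\to_d\sqrt{1-t}\,Z$, and that the pairs
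\begin{equation}\label{pairs}
\big(\zeta_n(y+hu),\zeta_n(y+hv)\big),\qquad\big(\zeta_n(y'+hu'),\zeta_n(y'+hv')\big)
\end{equation}
converge jointly to two independent centered normal pairs. Their components have variance $t$, and their correlations are $\rho(u-v)$ and $\rho(u'-v')$.

Since $|s+r|-|s|=r\int_0^1\sign(s+wr)\,dw$, we have
\[
D_{n-1}(y)=\int K(u)\int_0^1\sign\big(S_{n-1}(y+hu)+wh^{-d}K(u)\big)\,dw\,du .
\]
At a point $x=y+hu$ with $f(x)>0$, the argument of the sign is a positive multiple of
\[
\zeta_n(x)+\zeta_n'(x)+\beta_n(x)+\frac{wK(u)-h^d\,\E f_n(x)}{\sqrt{nh^d\|K^2\|f(x)}} .
\]
The last term tends to zero, and the distribution function of $\zeta_n'(x)$ converges uniformly. Integrating out $\zeta_n'$, we find
\[
\phi_k(y)=\int K(u)\,\chi\Big(\frac{\zeta_n(y+hu)+\beta_n(y+hu)}{\sqrt{1-t}}\Big)\,du+o(1).
\]
The remainder has a bounded non-random majorant that tends to zero for $\mu$-almost all $y$.

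Products of at most four functions $\chi((z_j+b_j)/\sqrt{1-t})$, with arbitrary $b_j\in\R$, are uniformly bounded and uniformly Lipschitz in $(z_j)$. Weak convergence is uniform over such a family. So the first two moments of $\int\phi_k\,d\mu$ and $\int\phi_k^2\,d\mu$ change by $o(1)$ when the variables (\ref{pairs}) are replaced by their limits, however $\beta_n$ behaves. The limiting pairs are independent, so both variances tend to zero. The variable $\chi((\sqrt t\,Z+b)/\sqrt{1-t})$ has mean $\chi(b)$. Two such variables, built from standard normal variables with correlation $r$, have covariance $\Gamma(tr;b,b')$. Hence
\[
\E\!\int\phi_k\,d\mu=\E\Theta_n(X)+o(1),\qquad\E\!\int\phi_k^2\,d\mu=\E\Theta_n^2(X)+v_n(t)+o(1).
\]
This proves (\ref{goal}) and (\ref{w2}).

We turn to (\ref{deg}). We shall use the fact that, for each $u$, the law of $X+hu$ tends to $\mu$ in total variation. Since $\Gamma(r;b,b')\to0$ as $|b|\to\infty$, uniformly in $r$ and $b'$, condition (\ref{deg}) implies $\sigma_n\to0$.

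For the converse, expand $\sign(\,\cdot+b)$ in orthonormal Hermite polynomials. This gives
\[
\Gamma(r;b,b')=\sum_{j\ge1}r^jq_j(b)q_j(b'),\qquad\sum_jq_j^2\le1,\qquad q_1=2\varphi .
\]
The function $\rho$ and its powers are positive definite, so each term of this series makes a non-negative contribution to $v_n(t)$. We keep the first term only. Let $w_n=\varphi(\beta_n)$ and $e_n(z)=\E w_n(X)w_n(X+hz)\ge0$. Then $\E w_n(X+hu)w_n(X+hv)=e_n(u-v)+o(1)$, and so
\[
\sigma_n^2\ge\Var\Theta_n(X)+2\,\|K^2\|\int\rho^2(z)\,e_n(z)\,dz-o(1).
\]
The function $\rho$ is continuous and $\rho(0)=1$. Choose a cube $U$ such that $\rho^2\ge1/2$ on $U-U$. Then
\[
\big(\lambda(U)\,\E w_n(X)\big)^2\le\E\Big(\int_Uw_n(X+hu)\,du\Big)^2+o(1)\le2\lambda(U)\int\rho^2e_n+o(1).
\]
Consequently,
\[
\sigma_n^2\ge\Var\Theta_n(X)+c\,\big(\E\varphi(\beta_n(X))\big)^2-o(1),
\]
and $\sigma_n\to0$ implies (\ref{deg}). The last assertion of the theorem follows from (\ref{w2}), which includes $n\Var J_n=\sigma_n^2+o(1)$. \qed\medskip

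\noindent{\it Proof of Theorem} \ref{t4}. In (a) we may assume that $M_n\ge1$. Lemma \ref{low} with $B_n=\R^d$ gives $n\Var J_n\ge h^{o(1)}$. By H\"older's inequality, the parameter $p$ of Lemma \ref{loc} is at most $Ch^{d(1-1/r)}$. Also $1/n\le h^d$ for large $n$. So (\ref{rate}) gives $W_2(J_n^*,Z)\to0$. If $nh^d=O(\log n)$, then $\log(1/h)\ge c\log n$, and we can take $M_n=M_n'$ from (\ref{Mn}).

For (b), let $\mathcal C$ be the complete space of continuous densities on $\R$ vanishing off $[0,1]$, with the uniform metric. Let $\mathcal O_j$ consist of those $f\in\mathcal C$ for which $W_2(\alpha+bJ_n,|Z|)<1/j$ for some $n\ge j$, $\alpha\in\R$ and $b>0$. These sets are open. By Baire's theorem, it suffices to show that they are dense. We consider only values of $n$ in a subsequence along which $nh/\log n\to\infty$.

Let $g\in\mathcal C$ be equal to a positive constant near some point $x_0$. Such densities are dense in $\mathcal C$. For $0<\eps<1/2$ and $\delta>0$, put
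\[
\bar g=(1-\eps)g+\eps{\bf 1}_{[0,1]},\qquad I=[x_0,x_0+\delta h].
\]
Fix $n$. Choose functions $r_k$ equal to $\pm1$ on $[0,1]\setminus I$ and to zero elsewhere, such that $\int r_k=0$ and $r_k\to0$ weakly in $L_2$. Let $f^{(k)}=\bar g+\eps r_k$. The density ${\bf 1}_{[0,1]}+r_k$ is an $L_1$-limit of members of $\mathcal C$ bounded by $3$. Hence $f^{(k)}$ is an $L_1$-limit of members of $\mathcal C$ at uniform distance at most $\eps(3+\sup g)$ from $g$.

Let $\hat f$ be the estimator based on a sample from $\bar g$. Couple the samples as in Lemma \ref{spike}, and use the identity $|t-\eps|+|t+\eps|=2\max\{\eps,|t|\}$. As $k\to\infty$, the error for $f^{(k)}$ tends in $W_2$ to
\[
\Lambda=\int_I|\hat f-\bar g|+\int_{[0,1]\setminus I}\max\{\eps,|\hat f-\bar g|\}+\int_{\R\setminus[0,1]}|\hat f| .
\]
It remains to show that, for small $\eps$ and large $n$, an increasing affine image of $\Lambda$ is close to $|Z|$.

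Since $g(0)=g(1)=0$, inequality (\ref{es2}) shows that the part of $\Lambda$ coming from outside $[h,1-h]$ has variance at most $C\eps h/n$ for large $n$. Here $C$ depends on $K$ only. On $[h,1-h]$ we have $|\E\hat f-\bar g|\le\eps/2$ and $|\hat f-\bar g|\le Cn$ for large $n$. Bernstein's inequality gives $\PP\{|\hat f(x)-\bar g(x)|>\eps\}\le2e^{-cnh}$ there. So the integral over $[h,1-h]\setminus I$ differs from a constant by a variable of norm at most $Cne^{-cnh}=o(\sqrt{h/n})$. Finally, $\E\hat f=\bar g$ on $I$, so that
\[
\sqrt{n/h}\int_I|\hat f-\bar g|=\int_0^\delta|\zeta(u)|\,du,\qquad\zeta(u)=\sqrt{nh}\,(\hat f-\E\hat f)(x_0+hu).
\]
Here $W_2(\zeta(0),sZ)\to0$ with $s^2=\|K^2\|\bar g(x_0)\ge\|K^2\|g(x_0)/2$. Moreover, $\E(\zeta(u)-\zeta(0))^2\le C\|(K(\,\cdot+u)-K)^2\|$. Therefore, for suitable constants $\alpha_n$,
\[
\limsup W_2\Big(\alpha_n+\frac{\sqrt{n/h}}{s\delta}\,\Lambda,\ |Z|\Big)\le C\sup_{0\le u\le\delta}\big\|(K(\,\cdot+u)-K)^2\big\|^{1/2}+\frac{C\sqrt\eps}{\delta},
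\]
where $C$ depends on $K$ and $g$ only. Choose $\delta$ small, then $\eps$ as small as desired, then $n$ large, and then $k$ large. This shows that $g$ lies in the closure of $\mathcal O_j$. \qed

\begin{thebibliography}{99}

\bibitem{bm} J. Beirlant and D.M. Mason, On the asymptotic normality of $L_p$-norms of empirical functionals, {\it Math. Methods Statist.} {\bf 4} (1995), 1--19.

\bibitem{bdg} A. Berlinet, L. Devroye and L. Gy\"orfi, Asymptotic normality of $L_1$-error in density estimation, {\it Statistics} {\bf 26} (1995), 329--343.

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, {\it Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{ch} M. Cs\"org\H o and L. Horv\'ath, Central limit theorems for $L_p$-norms of density estimators, {\it Probab. Theory Related Fields} {\bf 80} (1988), 269--291.

\bibitem{d83} L. Devroye, The equivalence of weak, strong and complete convergence in $L_1$ for kernel density estimates, {\it Ann. Statist.} {\bf 11} (1983), 896--904.

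\bibitem{d91} L. Devroye, Exponential inequalities in nonparametric estimation, in: {\it Nonparametric Functional Estimation and Related Topics} (G. Roussas, ed.), Kluwer, 1991, 31--44.

\bibitem{dg} L. Devroye and L. Gy\"orfi, {\it Nonparametric Density Estimation: The $L_1$ View}, Wiley, 1985.

\bibitem{do} W. Doeblin, Sur l'ensemble de puissances d'une loi de probabilit\'e, {\it Studia Math.} {\bf 9} (1940), 71--96.

\bibitem{el} P.P.B. Eggermont and V.N. LaRiccia, {\it Maximum Penalized Likelihood Estimation, Vol. I: Density Estimation}, Springer, 2001.

\bibitem{e} A. Ehrhard, Sym\'etrisation dans l'espace de Gauss, {\it Math. Scand.} {\bf 53} (1983), 281--301.

\bibitem{gmz} E. Gin\'e, D.M. Mason and A.Yu. Zaitsev, The $L_1$-norm density estimator process, {\it Ann. Probab.} {\bf 31} (2003), 719--768.

\bibitem{ha} P. Hall, Central limit theorem for integrated square error of multivariate nonparametric density estimators, {\it J. Multivariate Anal.} {\bf 14} (1984), 1--16.

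\bibitem{hh} P. Hall and C.C. Heyde, {\it Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{ho} L. Horv\'ath, On $L_p$-norms of multivariate density estimators, {\it Ann. Statist.} {\bf 19} (1991), 1933--1949.

\bibitem{py} M.D. Penrose and J.E. Yukich, Central limit theorems for some graphs in computational geometry, {\it Ann. Appl. Probab.} {\bf 11} (2001), 1005--1041.

\bibitem{v} P. Valettas, On the tightness of Gaussian concentration for convex functions, arXiv:1706.09446.

\bibitem{z1} A.Yu. Zaitsev, Estimates of the rate of approximation in the Central Limit Theorem for $L_1$-norm of kernel density estimators, arXiv:1402.1417.

\bibitem{z2} A.Yu. Zaitsev, Moderate deviations for the $L_1$-norm of kernel density estimators, arXiv:1805.01770.

\end{thebibliography}
\end{document}
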